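\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\CSW}{\mathrm{CSW}}

\title{Equivalence Theorem Evasion for All Tree Amplitudes\\
and the Completed MHV Rules in $(2,2)$ Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(2,2)$ signature the tree amplitudes of Yang-Mills theory are
distributions, and the MHV rules fix them only away from their singular loci.
We compute all the terms that these rules omit, for any number of gluons of any
helicities, at generic values of the anti-holomorphic spinors. They are the
contributions of the canonical change of variables that evade the equivalence
theorem, of which the $(-++)$ amplitude is the first. With a suitable contour
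prescription, the change of variables and its inverse act on asymptotic fields
through explicit products of signs. Each amplitude is then a sum over
two-coloured dissections of a momentum polygon. Black cells are given by the
MHV rules, and white cells are integers times delta functions. The recently
found single-minus amplitudes are the undivided white polygons. We extend their
product formula in the decay region to all helicities, and give the classical
self-dual scattering map without recursion in every region. We also show that,
from six gluons onwards, MHV amplitudes contain contact terms that are absent
from the $i\epsilon$-regulated Parke-Taylor formula.
\end{abstract}

\section{Introduction}

The MHV rules of Cachazo, Svr\v cek and Witten (CSW) \cite{CSW} build the tree
amplitudes of Yang-Mills theory from Parke-Taylor vertices \cite{PT,BG} and
scalar propagators. They were suggested by twistor string theory \cite{Witten}
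and proved, as identities between rational functions, by on-shell recursion
\cite{BCFW,Risager}. They are also the Feynman rules of a lagrangian. This is
reached from light-cone Yang-Mills theory (LCYM) by a canonical transformation
that makes the self-dual sector free \cite{GR,Mansfield,EM}.

The transformation is non-local, so the new fields need not have the same
$S$-matrix as the old. Ettle, Fu, Fudger, Mansfield and Morris \cite{EFFMM}
showed that they do not. Terms evading the equivalence theorem supply the
$(-++)$ tree amplitude and the one-loop four-gluon all-plus amplitude. These
authors asked exactly when such terms are needed. It was later argued \cite{Fu}
that there is no tree-level evasion beyond three points, and that at one loop
only the all-plus amplitudes are affected. Other treatments of the one-loop
terms appear in \cite{BSTZ,BS}.

The tree-level conclusion holds at generic momenta. In $(2,2)$ signature,
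however, the three-point amplitude is itself a delta function, and one should
ask for every amplitude as a distribution. Guevara, Lupsasca, Skinner,
Strominger and Weil \cite{GLSSW} found that amplitudes with one negative
helicity are non-zero at every multiplicity, on the `half-collinear' locus
where all holomorphic spinors are proportional. They gave a recursion relation,
and a product formula in a decay region. The result has been extended to
$\mathcal N=4$ Yang-Mills \cite{BPTW} and to other self-dual theories
\cite{SS}, and Guevara \cite{Guevara} has expressed it in every region through
knot invariants of a plane polygon. All of this concerns the single-minus
sector. To our knowledge the other helicity sectors have not been determined as
distributions, and the inclusion of such degenerate terms in recursion
relations is listed as an open problem in \cite{Mazz}.

In this paper we answer the question of \cite{EFFMM} at tree level, for all
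multiplicities and helicities. The main result is \eqref{eq:main}, an exact
expression for the sum of LCYM Feynman graphs in terms of the MHV rules and
integer contact vertices. As in \cite{GLSSW,Guevara}, the anti-holomorphic
spinors are generic. No restriction is placed on the holomorphic ones. The new
terms include half-collinear clusters that contain internal lines, which have
no counterpart in the single-minus sector.

Our method is to Fourier transform half of the momentum components, in the
spirit of \cite{Witten,MS,ACCK}. Each gluon then moves along a strip in a
plane. The self-dual equations become a resonant wave system of the kind
studied in \cite{ZM}; a related picture of webs is used for gravitons in
\cite{GLMS}. Different strips meet only in bounded regions, so every asymptotic
limit is reached after a finite time and can be computed exactly.

Section \ref{sec:review} sets out the lagrangian and the transformation. In
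section \ref{sec:evasion} we give the transformation a contour prescription and
find its action on asymptotic fields. Section \ref{sec:rules} derives the
completed MHV rules, and section \ref{sec:closed} obtains three closed
formulae. We conclude in section \ref{sec:discussion}. The rational identities
that we use are proved in the appendix.

\section{The Canonical MHV Lagrangian in $(2,2)$ Signature}
\label{sec:review}

\subsection{Co-ordinates and the momentum polygon}

We use the momentum components $(\check p,\hat p,p,\bar p)$ of \cite{EFFMM},
all four now being real. A momentum $P$ has $P^2=2(\hat p\check p-p\bar p)$ and
plane wave $e^{-iP\cdot X}$. Define
\begin{equation}
v=(\hat v,\bar v)=(\hat p,\bar p),\quad z=\frac p{\hat p},\quad
\eta=\frac{\bar v}{\hat v},\quad s=\sg\hat v,\quad
[v,v']=\hat v\bar v'-\bar v\hat v'.
\end{equation}
A null momentum has $(p,\check p)=zv$, so its spinors are $\lambda=(1,z)$ and
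$\tilde\lambda=v$. Off shell, $(1,z)$ is the CSW continuation of $\lambda$.

Fix $n$ colour-ordered gluons with $\sum_av_a=0$, and write
$v_a=\xi_a-\xi_{a-1}$. The points $\xi_a$ are the corners of a closed plane
polygon, which may cross itself. We assume throughout that it is
\emph{generic}: no three corners are collinear, and no two have the same
$\hat\xi$.

An \emph{interval} $S$ is a non-empty proper set of cyclically consecutive
labels. Its complement is $S^c$, and $v_S=\sum_{a\in S}v_a$ is a side or a
diagonal of the polygon. We write $\eta_S$ and $s_S$ for the quantities formed
from $v_S$, and $[S,S']$ for $[v_S,v_{S'}]$.

We keep $v$ as a momentum, but replace $(p,\check p)$ by the conjugate
co-ordinates $(x,t)$, where $t$ is light-cone time. For each interval put
\begin{equation}
u_S=\hat v_Sx+\bar v_St,\qquad \tau_S=t/\hat v_S,\qquad
D_S=\hat v_S\partial_t-\bar v_S\partial_x .
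\end{equation}
Then $D_S$ is $\partial/\partial\tau_S$ at fixed $u_S$. On a plane wave it acts
as $-iP^2/2$, and the on-shell waves are $e^{-izu_S}$.

\subsection{The light-cone action}

Up to a constant, the LCYM lagrangian density is \cite{EFFMM}
\begin{equation}
\tr\Big\{\bar\gA(\check\partial\hat\partial-\partial\bar\partial)\gA
-(\bar\partial\hat\partial^{-1}\gA)[\gA,\hat\partial\bar\gA]
-[\bar\gA,\hat\partial\gA]\,\partial\hat\partial^{-1}\bar\gA
-[\bar\gA,\hat\partial\gA]\,\hat\partial^{-2}[\gA,\hat\partial\bar\gA]\Big\}.
\label{eq:lcym}
\end{equation}
A colour-ordered tree involves one mode of each field for each interval. Write
these modes as $\gA_S=\hat v_S\phi_S$ and $\bar\gA_S=-i\chi_S/\hat v_S$. After
an overall change of sign, \eqref{eq:lcym} becomes
\begin{equation}
\cL=-\sum_S\chi_{S^c}\Big(D_S\phi_S-\sum_{S=L|R}[L,R]\,\phi_L\phi_R\Big)+\cL_2 .
\label{eq:L}
\end{equation}
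Here $S=K_1|\cdots|K_m$ denotes a division of $S$ into consecutive blocks.

The term $\cL_2$ comes from the last two terms of \eqref{eq:lcym}. It is
quadratic in $\chi$, local in $(x,t)$ and independent of the $\bar v_a$. Its
$\chi_1\chi_2\phi_3$ vertex is
\begin{equation}
-i\,\frac{\hat v_3^2}{\hat v_1\hat v_2}\,(z_2-z_1),
\label{eq:V3}
\end{equation}
and its quartic vertices depend only on the $\hat v_a$. We suppress the
coupling and constant phases, which only rescale each amplitude.

\subsection{The change of variables}

In a formula referring to $S=K_1|\cdots|K_m$, we label the quantities of block
$K_a$ by $a$. We put $L_k=K_1\cup\dots\cup K_k$ and $R_k=S\setminus L_k$.
Conservation of $p$ gives $\hat v_Sz_S=\sum_a\hat v_az_a$. We shall need the
linear forms
\begin{equation}
y_k=z_{k+1}-z_k,\qquad \ell_k=\sum_{a\le k}\hat v_a(z_a-z_S),\qquad
E=\sum_a[S,K_a]\,z_a .
\end{equation}
When the blocks are null, $E=P_S^2/2$. Since
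$[S,K_a]=\hat v_S\hat v_a(\eta_a-\eta_S)$ and these numbers add up to zero,
summation by parts gives
\begin{equation}
E=\sum_{k=1}^{m-1}[L_k,R_k]\,y_k
 =\hat v_S\sum_{k=1}^{m-1}(\eta_k-\eta_{k+1})\,\ell_k .
\label{eq:E}
\end{equation}

Regard the field of block $a$ as a function $f_a(t,u_a)$, with Fourier
transform $\tilde f_a(t,z_a)$. A kernel $G(z_1,\dots,z_m)$ acts at fixed $t$ by
\begin{equation}
G[f_1,\dots,f_m]=\int G(z)\prod_a\frac{dz_a}{2\pi}\,
e^{-iz_au_a}\tilde f_a(t,z_a).
\label{eq:act}
\end{equation}
Combine the old fields into $\Phi=\phi+\vartheta\chi$ and the new fields into
$\Psi=B+\vartheta\bar B$, where $\vartheta$ is a commuting symbol with
$\vartheta^2=0$. The transformation of \cite{Mansfield,EM} and its inverse (see
also \cite{Fu}) are
\begin{align}
\Phi_S&=\sum_{S=K_1|\cdots|K_m}\Upsilon[\Psi_{K_1},\dots,\Psi_{K_m}],&
\Upsilon&=\prod_{k=1}^{m-1}\frac i{y_k},
\label{eq:Ups}\\
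\Psi_S&=\sum_{S=K_1|\cdots|K_m}\Gamma[\Phi_{K_1},\dots,\Phi_{K_m}],&
\Gamma&=\frac{\hat v_1\cdots\hat v_m}{\hat v_S}\prod_{k=1}^{m-1}\frac i{\ell_k}.
\label{eq:Gam}
\end{align}
The $\vartheta$ component of \eqref{eq:Ups} contains the vertices called $\Xi$
in \cite{EFFMM}.

Let $\Upsilon'$ be the derivative of the map $B\mapsto\phi$, so that
$\chi=\Upsilon'\bar B$. The transformation is canonical, in the sense that for
all $X$ and $Y$
\begin{equation}
\sum_S\hat v_S\int dx\,(\Upsilon'X)_{S^c}(\Upsilon'Y)_S
=\sum_S\hat v_S\int dx\,X_{S^c}Y_S .
\label{eq:canon}
\end{equation}
It turns \eqref{eq:L} into the MHV lagrangian,
\begin{equation}
\int dx\,\cL=-\sum_S\int dx\,\bar B_{S^c}D_SB_S+\text{MHV vertices}.
\label{eq:LMHV}
\end{equation}
There is one vertex for each cyclic division of the labels into at least three
blocks, and each choice of two blocks $r,r'$ to carry $\bar B$. Its kernel is
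\begin{equation}
M=(z_r-z_{r'})^4\prod_{k\ \mathrm{cyclic}}\frac i{y_k}.
\label{eq:M}
\end{equation}
So far these are known identities between rational kernels. Appendix
\ref{app} verifies them in our conventions.

\section{Equivalence Theorem Evasion to All Orders in the Fields}
\label{sec:evasion}

For real momenta the kernels have poles on the integration contour. We now
define the amplitudes, prescribe the poles, and carry out the LSZ reduction
exactly.

\subsection{Asymptotic fields and amplitudes}
\label{ssec:lsz}

Call $f_S(t,u_S)$ a \emph{strip field} if it is smooth, vanishes for large
$|u_S|$, and is independent of $t$ for large positive $t$ and for large
negative $t$. Its \emph{ends} $f_S^\pm(u_S)$ are its values as
$\tau_S\to\pm\infty$. We call $f_S^-$ incoming and $f_S^+$ outgoing. The
incoming end lies in the past if $\hat v_S>0$ and in the future otherwise.

If a source $j$ has compact support, then $D_Sf=j$ has exactly one strip
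solution with $f^-=0$. It is $\int_{-\infty}^{\tau_S}j\,d\tau$, taken at fixed
$u_S$. In momentum space this operation is multiplication by $2i/(P^2+i0)$,
the Feynman propagator used in \cite{GLSSW}.

The equations of motion of \eqref{eq:L} express $D_S\Phi_S$ as a sum of local
products of fields on shorter intervals. Adjacent blocks have non-parallel
strips, so each product has compact support. By induction on the length of
$S$, there is exactly one strip solution with any given incoming ends.

To define an amplitude, take $\Phi_S^-=0$ for $|S|\ge2$. Take $\Phi_a^-=f_a$
for a gluon of positive helicity and $\Phi_a^-=\vartheta f_a$ for one of
negative helicity, with $f_a\in C_c^\infty(\mathbb R)$. The induction is then
the Berends-Giele recursion \cite{BG} with Feynman propagators. The outgoing
end is the integral of the source along the strip, which is the amputated
current on shell. For gluon $n$ of negative helicity, the LSZ amplitude $A_n$
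is therefore defined by
\begin{equation}
\int A_n(z_1,\dots,z_n)\prod_a\frac{dz_a}{2\pi}\tilde f_a(z_a)
=\langle f_n,\phi^+_{1\cdots n-1}\rangle ,
\label{eq:amp}
\end{equation}
where
\[
\langle f,g\rangle=\int du\,f(-u)g(u)=\int\frac{dz}{2\pi}\,\tilde f(z)\tilde g(z).
\]
For positive helicity, $\chi$ replaces $\phi$. Thus $A_n$ is the sum of the
LCYM Feynman graphs. It includes the factor $(2\pi)^2\delta^2(\sum_az_av_a)$,
but not the delta function for $\sum_av_a$.

\subsection{A contour prescription}

The Fourier transform of a strip field is entire in $z$ and decays rapidly
along horizontal lines. We may therefore take the integrals in \eqref{eq:act}
along
\begin{equation}
\operatorname{Im}z_a=\epsilon\,\eta_a,\qquad\text{that is,}\qquad
\operatorname{Im}p=\epsilon\,\bar p,\qquad \epsilon>0.
\label{eq:contour}
\end{equation}
By genericity, every denominator in \eqref{eq:Ups}, \eqref{eq:Gam} and
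\eqref{eq:M} then has a constant non-zero imaginary part. The integrals
converge absolutely and do not depend on $\epsilon$. For $\Upsilon$ and $M$
the prescription amounts to
\begin{equation}
y_k\to y_k+i0\,\sigma_k,\qquad
\sigma_k=\sg(\eta_{k+1}-\eta_k)=s_ks_{k+1}\sg[K_k,K_{k+1}].
\label{eq:sigma}
\end{equation}

The reason for this choice is that \eqref{eq:contour} is linear in the
momentum. If each block lies on its contour, so does their sum. Composing two
operators therefore just multiplies their rational kernels, at points where
these are regular. Hence all the identities of section \ref{sec:review} hold
for the operators, with no extra delta functions.

\subsection{The kernels at large light-cone time}
\label{ssec:large}

We now show that $\Upsilon$ and $\Gamma$ take strip fields to strip fields, and
that $M$ takes them to functions of compact support.

Let $H=\{h\in\mathbb R^m:\sum_ah_a=0\}$, with measure $dh_1\cdots dh_{m-1}$. We
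identify a linear form in the differences of the $z_a$ with its vector of
coefficients in $H$. Each of our kernels has the form
$G=N\prod_{j=1}^q(i/\mu_j)$, where $N$ is a polynomial in the differences and
the forms $\mu_j$ span $H$. With $\varsigma_j=\sg\mu_j(\eta)$, on the contour
we have
\begin{equation}
\frac i{\mu_j}=\varsigma_j\int_0^\infty d\rho\;e^{i\varsigma_j\rho\,\mu_j(z)} .
\label{eq:schwinger}
\end{equation}
The exponential translates $u=(u_1,\dots,u_m)$. Writing
$F_t(u)=\prod_af_a(t,u_a)$, we obtain
\begin{gather}
G[f_1,\dots,f_m]=\int_Hdh\;g(h)\,F_t(u-h),\label{eq:conv}\\
g=N(i\partial)\,g_0,\qquad
g_0(h)=\prod_j\varsigma_j\int_{\rho_j\ge0}d^q\rho\;
\delta_H\Big(h-\sum_j\rho_j\varsigma_j\mu_j\Big).
\label{eq:g}
\end{gather}
The vectors $\varsigma_j\mu_j$ pair positively with $\eta$, so they lie in an
open half-space. The $\rho$ integral is thus over a bounded region when $h$ is
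bounded.

The function \eqref{eq:conv} is smooth. It vanishes for large $|u_S|$, because
$u_S=\sum_a(u_a-h_a)$. Moreover
\begin{equation}
u_a=\frac{\hat v_a}{\hat v_S}\,u_S+\tau_S\,[S,K_a].
\end{equation}
So the only points $h$ that contribute lie within a fixed distance of $\tau_SE$.
At large times everything depends on $g$ near the line spanned by $E$. There
are two cases.

\paragraph{The transformation kernels.}
Suppose that $N=1$, that the $\mu_j$ form a basis of $H$, and that
$E=\sum_je_j\mu_j$ with every $e_j\neq0$. Then
\[
g\Big(\sum_jc_j\mu_j\Big)=|\det\mu|^{-1}\prod_j\varsigma_j\,\theta(\varsigma_jc_j),
\]
where $\theta$ is the step function. For large $|\tau_S|$ this is constant on
the contributing region. The remaining integral in \eqref{eq:conv} is a
convolution. Hence $G[f_1,\dots,f_m]$ is a strip field, and for large
$\pm\tau_S$
\begin{equation}
G[f_1,\dots,f_m]=\frac1{|\det\mu|}\prod_j\frac{\varsigma_j\pm\sg e_j}2\;
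(f_1*\dots*f_m)(u_S),
\label{eq:ends}
\end{equation}
with all the $f_a$ taken at the same time. By \eqref{eq:E} and genericity, this
applies to $\Upsilon$ and, up to its constant factor, to $\Gamma$. A basis
always lies in an open half-space, so \eqref{eq:ends} also holds if
\eqref{eq:schwinger} is used with any other signs $\varsigma_j$.

\paragraph{The MHV vertices.}
In the equation of motion for $\Psi_S$, a vertex acts on blocks
$K_1,\dots,K_m$, and its remaining leg has $z_0=z_{m+1}=z_S$. There are $q=m+1$
denominators $y_0,\dots,y_m$.

The function $g_0$ is, up to sign, a multivariate truncated power. We use the
standard fact \cite{dBHR} that it is a homogeneous polynomial of degree
$q-\dim H$ on each region cut out by the hyperplanes spanned by subsets of the
$\mu_j$. Here this degree is two. Since $N(i\partial)$ is homogeneous of order
four, $g$ is supported on those hyperplanes.

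It remains to show that $E$ lies on none of them. Label the corners of the
blocks $\xi_0,\dots,\xi_m$. Summation by parts gives
$\sum_k\xi_ky_k=z_Sv_S-\sum_az_av_a$, and so
\begin{equation}
\sum_{k=0}^my_k=0,\qquad\sum_{k=0}^m\hat\xi_ky_k=0,\qquad
\sum_{k=0}^m\bar\xi_ky_k=-\frac E{\hat v_S}.
\label{eq:gale}
\end{equation}
As $\dim H=m-1$, the first two equations generate all relations among the
$y_k$. A hyperplane is spanned by $m-2$ of these forms, leaving out three. If
it contained $E$, then $\bar\xi_k$ would agree with an affine function of
$\hat\xi_k$ at those three values of $k$. Three corners would be collinear,
which we have excluded. Therefore $M[f_1,\dots,f_m]$ vanishes for large $|t|$,
and has compact support.

It follows that the construction of section \ref{ssec:lsz} applies equally to
\eqref{eq:LMHV}. It defines amplitudes $A^{\CSW}$, which are the sums of CSW
graphs with vertices prescribed by \eqref{eq:sigma} and with Feynman
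propagators. Every graph is finite on our test functions. In terms of these
amplitudes, the difference $T_S=\Psi_S^+-\Psi_S^-$ for a solution is
\begin{equation}
\tilde T_S(z)=\sum_{\substack{S=K_1|\cdots|K_m\\ m\ge2}}
\int A^{\CSW}(z_1,\dots,z_m,z)\prod_a\frac{dz_a}{2\pi}\tilde\Psi^-_{K_a}(z_a).
\label{eq:T}
\end{equation}
The last leg has $v=-v_S$. Here the $B$ and $\bar B$ components are treated
separately, with helicities assigned as in \eqref{eq:amp}.

\subsection{The transformation of the asymptotic fields}

The map \eqref{eq:Ups} is triangular in the length of $S$ and local in $t$. It
is therefore a bijection on strip fields, and its derivative is a bijection on
variations of compact support. By \eqref{eq:LMHV}, $\Phi$ solves the LCYM
equations if and only if $\Psi$ solves those of the MHV lagrangian.

The two solutions have different ends. The $y_k$ have determinant $\pm1$, so
\eqref{eq:E} and \eqref{eq:ends} give the coefficients
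\begin{equation}
U^\pm(K_1,\dots,K_m)=\prod_{k=1}^{m-1}\frac{\sigma_k\pm\sg[L_k,R_k]}2
\ \in\{0,1,-1\}.
\label{eq:U}
\end{equation}
As $\tau_S\to\pm\infty$, a block $K$ is at its outgoing end precisely when
$\pm s_Ks_S>0$. Convolution in $u$ is multiplication in $z$. Hence
\begin{equation}
\tilde\Phi_S^\pm(z)=\sum_{S=K_1|\cdots|K_m}U^\pm(K_1,\dots,K_m)
\prod_a\Big(\tilde\Psi^-_{K_a}(z)+\theta(\pm s_as_S)\,\tilde T_{K_a}(z)\Big).
\label{eq:key}
\end{equation}
The equivalence theorem would keep only the term $m=1$. The other terms are the
whole of the tree-level evasion.

With $\sg[K_k,K_{k+1}]$ in place of $\sigma_k$, the products \eqref{eq:U} are
the weights $\bar V$ and $V$ found for self-dual currents in \cite{GLSSW}. Our
signs keep the transformation canonical and its vertices of Parke-Taylor form.
This is what makes \eqref{eq:key} valid in the full theory.

\section{The Completed MHV Rules}
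\label{sec:rules}

\subsection{Statement of the rules}

A \emph{coloured dissection} divides the momentum polygon into cells, using
diagonals whose end-points do not interlace in the cyclic order. Each cell is
black or white, and each diagonal separates cells of different colours. The
undivided polygon is allowed in either colour.

A diagonal represents an on-shell gluon. As a side of its two cells it has
opposite vectors $v$, opposite helicities and the same $z$. We call such sides
\emph{internal}, and the original sides \emph{external}.

We claim that, for every $n\ge3$, all helicities and every generic polygon,
\begin{equation}
\boxed{\;
A_n=\sum_{\substack{\text{coloured}\\\text{dissections}}}\
\sum_{\substack{\text{internal}\\\text{helicities}}}\
\int\prod_{\text{diagonals}}\frac{dz}{2\pi}\;
\prod_{\text{black}}A^{\CSW}\;\prod_{\text{white}}w\,\Delta\; .}
\label{eq:main}
\end{equation}
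Each white cell must have exactly one side of negative helicity. If its sides
are $0,1,\dots,m$, then $\Delta=\prod_{a=1}^m2\pi\delta(z_a-z_0)$.

The weight $w$ is an integer, independent of the helicities, and is defined as
follows. For $1\le a\le m$, put $(b_a,c_a)=(1,0)$ if side $a$ is external and
$(b_a,c_a)=(0,1)$ if it is internal. For longer intervals
$S\subseteq\{1,\dots,m\}$, put $c_S=0$ and
\begin{equation}
Q_S^\pm=\sum_{S=K_1|\cdots|K_j}U^\pm(K_1,\dots,K_j)
\prod_{a=1}^j\big(b_{K_a}+\theta(\pm s_{K_a}s_S)\,c_{K_a}\big).
\label{eq:Q}
\end{equation}
The term $j=1$ is $b_S$, and we fix it by requiring $Q_S^-=0$. Then
\begin{equation}
w=\begin{cases}
Q^+_{1\cdots m}&\text{if side $0$ is external},\\
b_{1\cdots m}&\text{if side $0$ is internal}.
\end{cases}
\label{eq:w}
\end{equation}
We shall also show that $w$ does not depend on which side is called $0$.

\subsection{Derivation}

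Take the solution that defines $A_n$ in \eqref{eq:amp}. First regard $\Phi^-$
and $T$ as independent data. Equation \eqref{eq:key} with the lower sign is
triangular. It can be solved for $\tilde\Psi_S^-(z)$ as a sum over divisions of
$S$, in which each block $K$ supplies a factor $\tilde\Phi_K^-(z)$ or
$\tilde T_K(z)$.

Call the first kind of block external and the second internal. The coefficient
of such a product obeys the recursion $Q^-=0$, with the initial values given
above. It is therefore $b_{1\cdots m}$. Substituting into \eqref{eq:key} with
the upper sign, its coefficient in $\tilde\Phi_S^+$ is $Q^+_{1\cdots m}$. Thus
\begin{align}
\Phi_S^+&=\Phi_S^-+T_S+(\text{white cells with side $0$ external}),
\label{eq:it1}\\
\Psi_S^-&=\Phi_S^-+(\text{white cells with side $0$ internal}),
\label{eq:it2}
\end{align}
where the cells have at least three sides. All factors in a cell are evaluated
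at the same $z$, which gives $\Delta$. The rule $\vartheta^2=0$, together with
the pairing in \eqref{eq:amp}, gives the helicity condition.

Now start from \eqref{eq:it1} for $S=\{1,\dots,n-1\}$. Replace each $T_K$ by
\eqref{eq:T}, which attaches a black cell along $K$. Replace each $\Psi_K^-$
that results by \eqref{eq:it2}, and repeat. The intervals get shorter, so the
process ends. Every intermediate expression is a function in $C_c^\infty$, so
all the products and integrals are defined.

Since $\Phi_K^-$ vanishes unless $K$ is a single gluon, each further side of a
black cell is either external or shared with a white cell. Likewise, each
further side of a white cell is either external or shared with a black cell.
Conversely, any coloured dissection can be built in exactly one way by working
outwards from the cell containing side $n$. This proves \eqref{eq:main}, with
side $0$ of each white cell taken to face side $n$.

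\subsection{Cyclic symmetry of the white cells}

Treat a white cell as a momentum polygon in its own right. On an external side
$d$, prescribe $\phi_d^-=f_d$ and $T_d=0$. On an internal side, prescribe
$\phi_d^-=0$ and $T_d=f_d$. Let both vanish on longer intervals. Equation
\eqref{eq:key} then fixes the ends of $B$, and we choose any strip fields with
these ends.

Pick two sides $a\neq a'$. In \eqref{eq:canon}, let $X_K$ be $B_K$ if $a\in K$
and zero otherwise, and define $Y_K$ in the same way using $a'$. This gives, at
every time,
\[
\sum_{S\ni a',\;S\not\ni a}\hat v_S\int dx\,
\big(\phi_{S^c}\phi_S-B_{S^c}B_S\big)=0 .
\]
Subtract the value in the far past from that in the far future. Using
$\hat v_S\int dx=s_S\int du_S$ and $B^+=B^-+T$, we find
\begin{equation}
\sum_S\big(\langle\phi^-_{S^c},\phi^+_S\rangle+\langle T_{S^c},B^-_S\rangle\big)
=\sum_S\big(\langle\phi^-_S,\phi^+_{S^c}\rangle+\langle T_S,B^-_{S^c}\rangle\big),
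\end{equation}
with the same range of $S$. On the left only $S^c=\{a\}$ contributes, giving
$\int\frac{dz}{2\pi}\prod_d\tilde f_d(z)$ times the weight computed with $a$ as
side $0$. On the right only $S=\{a'\}$ contributes, giving the same integral
times the weight computed with $a'$. The two weights are equal, so
\eqref{eq:main} singles out no gluon.

\subsection{Examples and checks}

For $n\ge4$, every term of \eqref{eq:main} other than the undivided black
polygon has delta functions that make some diagonal null. At generic momenta we
therefore recover the usual MHV rules, in agreement with \cite{Fu}.

For a white triangle, \eqref{eq:w} gives $w=\sg[v_1,v_2]$ in three cases:
\begin{enumerate}
\item[(a)] all sides are external;
\item[(b)] exactly two sides are external, and they have opposite signs $s$;
\item[(c)] exactly two sides are internal, and they have equal signs $s$.
\end{enumerate}
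Otherwise $w=0$. Each case can be checked directly, using
\begin{equation}
\frac i{y+i0}-\frac i{y-i0}=2\pi\delta(y).
\label{eq:plemelj}
\end{equation}

Case (a) is the $(-++)$ amplitude of \cite{EFFMM}, because
$[v_1,v_2](2\pi)^2\delta^2(\sum_az_av_a)=\sg[v_1,v_2]\,\Delta$. Case (b) turns
the pole \eqref{eq:sigma} between two external gluons into the Feynman pole
$i/(y_1+i0\sg[v_1,v_2])$.

For (c), let a line $P$ absorb an adjacent gluon $k$ and become $P'$. Put
$\omega=P^2/2\hat v_P$, $\omega'=P'^2/2\hat v_{P'}$, $y=z_k-z_P$ and
$\kappa=[v_P,v_k]/\hat v_{P'}$, so that $\omega'-\omega=\kappa y$. The singular
factors in the Feynman graph and in the two corresponding CSW graphs are
\[
\frac\kappa{\hat v_P}\,\frac i{\omega+i0s_P}\,\frac i{\omega'+i0s_{P'}}
\qquad\text{and}\qquad
\frac1{\hat v_P}\,\frac i{y+i0\sigma}
\Big(\frac i{\omega+i0s_P}-\frac i{\omega'+i0s_{P'}}\Big).
\]
These agree as rational functions. They agree as distributions when the three
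imaginary parts are compatible with $\omega'-\omega=\kappa y$, which is always
so if $s_P=s_{P'}$. If $s_P\neq s_{P'}$, compatibility requires
$\sigma=\sg[v_P,v_k]$, whereas \eqref{eq:sigma} has the opposite sign. By
\eqref{eq:plemelj}, the first expression then exceeds the second by
$\sg[v_P,v_k](2\pi)^2\delta(P^2/2)\delta(y)$. This is case (c) for the triangle
with sides $v_P$, $v_k$, $-v_{P'}$.

With one negative helicity there can be no black cell, so $A_n=w\Delta$. For
example, take
\begin{equation}
v_1=(3,1),\qquad v_2=(-1,0),\qquad v_3=(3,-1),
\label{eq:example}
\end{equation}
and $v_4=(-5,0)$. Then $[1,2]=[2,3]=1$ and $[1,23]=[12,3]=-5$, and every
$\sigma_k$ that occurs is $-1$. We find $b_{12}=b_{23}=1$, $b_{123}=0$ and
$w=1-1-1=-1$. This agrees with the four-point formula
$\frac12(\sg[2,3]\sg[4,1]+\sg[1,2]\sg[3,4])$ of \cite{GLSSW}.

\section{Closed Formulae}
\label{sec:closed}

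\subsection{The decay region for all helicities}

Suppose that $\hat v_1,\dots,\hat v_{n-1}>0$. Divide any interval not
containing $n$ into $m\ge2$ blocks. Evaluating \eqref{eq:E} at $z_a=\eta_a$
gives
\[
\sum_k[L_k,R_k](\eta_{k+1}-\eta_k)
=\sum_{a<a'}\hat v_a\hat v_{a'}(\eta_a-\eta_{a'})^2>0 .
\]
So $\sigma_k=\sg[L_k,R_k]$ for some $k$, and $U^-=0$. (This step is the
variance argument of \cite{GLSSW}.) Hence $\Psi^-=\Phi^-$ on these intervals,
and \eqref{eq:key} becomes
\begin{equation}
A_n=\sum_{1\cdots n-1=K_1|\cdots|K_m}\
\prod_{k=1}^{m-1}\frac{\sg[K_k,K_{k+1}]+\sg[L_k,R_k]}2\
\sum_{h_1,\dots,h_m}\prod_{a=1}^mA^{\CSW}(K_a,q_a^{h_a}).
\label{eq:decay}
\end{equation}
Here $q_a$ is the null momentum with $v=-v_{K_a}$ and $z=z_n$. If gluon $n$ has
negative helicity, so do all the $q_a$. Otherwise exactly one of them has
positive helicity. When $K_a$ is a single gluon $d$, the last factor means
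$2\pi\delta(z_d-z_n)$, with $h_a$ opposite to the helicity of $d$.

The term $m=1$ is the usual sum of CSW graphs. The term $m=n-1$ is the product
formula of \cite{GLSSW}, eq.~(39). Equation \eqref{eq:decay} contains both and
holds for every helicity configuration.

\subsection{The classical scattering map}

The inverse of \eqref{eq:key} is also explicit. For the kernel $\Gamma$ we have
$\ell_k(\eta)=-[L_k,R_k]/\hat v_S$, and \eqref{eq:E} gives
$\sg e_k=-s_S\sigma_k$. The differences $\ell_a-\ell_{a-1}$ have the matrix
$\hat v_a(\delta_{aa'}-\hat v_{a'}/\hat v_S)$, with $a,a'<m$. Its determinant is
$\hat v_1\cdots\hat v_m/\hat v_S$, which cancels the prefactor of $\Gamma$ up to
a sign. By \eqref{eq:ends}, the asymptotic coefficient of $\Gamma$ at
$\tau_S\to\pm\infty$ is
\begin{equation}
(\mp s_S)^{m-1}\,s_S\,s_1\cdots s_m\;U^\pm(K_1,\dots,K_m).
\label{eq:inverse}
\end{equation}
The asymptotic transformation and its inverse thus have the same coefficients,
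apart from signs.

Let $\mathsf S$ be the map taking the fields of a solution at $t\to-\infty$ to
those at $t\to+\infty$. Its Taylor coefficients are tree amplitudes with
propagators retarded in $t$. Let $\mathsf U_{\rm f}$ and $\mathsf U_{\rm p}$ be
the maps \eqref{eq:key} in the future and in the past, with coefficients
$U^{s_S}$ and $U^{-s_S}$ respectively. Since solutions of the two theories
correspond,
\begin{equation}
\mathsf S_{\rm LCYM}=\mathsf U_{\rm f}\circ\mathsf S_{\CSW}\circ
\mathsf U_{\rm p}^{-1}.
\label{eq:Smap}
\end{equation}
By \eqref{eq:inverse}, every coefficient of the two outer maps is a single
product, for any generic polygon.

In the self-dual sector $\bar B=0$, so $\mathsf S_{\CSW}$ is the identity. The
coefficient of $\tilde f_1(z)\cdots\tilde f_{n-1}(z)$ in the field
$\tilde\phi_S(z)$ at late times, for $S=\{1,\dots,n-1\}$, is then
\begin{equation}
\prod_{d=1}^{n-1}s_d\sum_{S=K_1|\cdots|K_m}U^{s_S}(K_1,\dots,K_m)
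\prod_{a=1}^m s_{K_a}\,U^{-s_{K_a}}\{K_a\}.
\label{eq:ret}
\end{equation}
Here $U\{K\}$ is evaluated on the division of $K$ into single gluons. There are
$2^{n-2}$ terms, each equal to $0$ or $\pm1$. For $n=3$ the sum is
$s_S\sg[v_1,v_2]$, as direct integration of the equation of motion confirms.
Self-dual scattering in this signature has been described through Birkhoff
factorisation by Mason \cite{Mason}. Equation \eqref{eq:ret} gives the
coefficients for light-cone time evolution with no factorisation or recursion
left to solve.

\subsection{Contact terms in the MHV amplitudes}

We return to Feynman propagators, and let $r,r'$ be the only gluons of negative
helicity. In this sector the dependence on the signs $s$ can be removed
altogether. We shall show that
\begin{equation}
A_n=\sum_{K_1|\cdots|K_m}\mathcal P(K_1,\dots,K_m)
\prod_{a=1}^m\alpha_{K_a}\Delta_{K_a}.
\label{eq:mhv}
\end{equation}
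The sum is over cyclic divisions into $m\ge4$ blocks, with $r$ and $r'$ in
different blocks. The factor $\Delta_K$ is the product of
$2\pi\delta(z_{d+1}-z_d)$ over neighbouring gluons in $K$, so each block is a
null momentum. The Parke-Taylor distribution is
\begin{equation}
\mathcal P=(2\pi)^2\delta^2\Big(\sum_az_av_a\Big)\,(z_r-z_{r'})^4
\prod_{k=1}^m\frac i{y_k+i0\sg[K_k,K_{k+1}]},
\label{eq:P}
\end{equation}
extended homogeneously across the locus where all $y_k$ vanish. The integers
$\alpha_K$ are the preamplitudes $\bar A_K$ of \cite{GLSSW}. They equal $1$ on
single gluons, and otherwise
\begin{equation}
\alpha_S=-\sum_{\substack{S=K_1|\cdots|K_j\\ j\ge2}}\
\prod_{k=1}^{j-1}\frac{\sg[K_k,K_{k+1}]-\sg[L_k,R_k]}2\
\prod_{a=1}^j\alpha_{K_a}.
\label{eq:alpha}
\end{equation}

Counting the ends of propagators shows that each Feynman graph has exactly one
vertex from $\cL_2$. So $A_n$ is $\int dx\,dt\,\cL_2$, evaluated on the Feynman
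solution of the theory without $\cL_2$.

To find that solution, apply $\Upsilon$ to free fields, using the signs
$\sg[K_k,K_{k+1}]$ in \eqref{eq:schwinger}. Identity \eqref{eq:homol} uses only
$y/(y\pm i0)=1$, so the result solves the equations of motion. By
\eqref{eq:ends} and \eqref{eq:alpha}, it has the required incoming ends if the
free fields are
$\tilde\Psi_K=\alpha_K\prod_{d\in K}\tilde\Phi_d^-$. This reproduces the current
of \cite{GLSSW}, eq.~(B3).

We thus obtain \eqref{eq:mhv}, with $\mathcal P$ replaced by a sum of terms.
Each term is a vertex of $\cL_2$ times the delta function and all but three or
four of the poles in \eqref{eq:P}. For $m=3$ the sum vanishes, because
\eqref{eq:V3} is zero on the support of the delta function.

For $m\ge4$, let $Z$ be the space of $z_a$ with $\sum_az_av_a=0$, modulo common
translations. It has dimension $m-3$, and is defined by
$\sum_ky_k=0=\sum_k\xi_ky_k$. As no three corners are collinear, any $m-3$ of
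the $y_k$ are co-ordinates on $Z$. Each term is therefore a well-defined
distribution on $Z$, homogeneous of degree $4-m$.

Away from the origin of $Z$, the forms $y_k$ that vanish at a given point are
independent. The product of all $m$ poles is defined there, and each term is a
polynomial times this product. By \eqref{eq:M}, the polynomials add up to
$(z_r-z_{r'})^4$. Finally, a homogeneous distribution supported at the origin
has degree at most $3-m$. The extension of degree $4-m$ is thus unique, which
proves \eqref{eq:mhv}.

The term with single-gluon blocks is the regulated Parke-Taylor formula written
in \cite{GLSSW}, eq.~(11). Since $\alpha_K=0$ when $|K|=2$, it is the whole
answer for $n\le5$. For every $n\ge6$ there are open regions where it is not.

To see this, take $v_1,v_2,v_3$ near \eqref{eq:example}, so that
$\alpha_{123}=-1$, and take $r=4$, $r'=5$. At a generic point of the locus
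$z_1=z_2=z_3$ no other $y_k$ vanishes, since any three of these forms are
independent. Near such a point
\begin{equation}
A_n-\mathcal P(1,2,\dots,n)
=-(2\pi)^2\delta(z_2-z_1)\,\delta(z_3-z_2)\;\mathcal P(123,4,\dots,n)\neq0 .
\label{eq:six}
\end{equation}
The coefficient can be checked from the two Feynman graphs for the current of
gluons $1,2,3$. At \eqref{eq:example} they give
\[
\frac i{y_1+y_2-i0}\Big(\frac i{y_1+i0}+\frac i{y_2+i0}\Big)
=\frac i{y_1+i0}\,\frac i{y_2+i0}-(2\pi)^2\delta(y_1)\delta(y_2).
\]
Changing the signs of $i0$ in the Parke-Taylor formula cannot absorb this term,
because those signs are already fixed where a single $y_k$ vanishes.

\section{Discussion and Conclusions}
\label{sec:discussion}

The canonical transformation to the MHV lagrangian changes the asymptotic
fields, and \eqref{eq:key} gives that change to all orders. It multiplies
together waves with the same holomorphic spinor, with coefficients $0$ or
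$\pm1$. The $(-++)$ amplitude of \cite{EFFMM} and the single-minus amplitudes of
\cite{GLSSW} are what remains when no MHV vertex is present.

When MHV vertices are present, the same map gives the white cells of
\eqref{eq:main}. This determines where the completion vertices of \cite{EFFMM}
contribute at tree level, and what they contribute. The resulting rules
reproduce the Feynman graphs as distributions in all the $z_a$. Even the MHV
amplitudes acquire extra terms, as \eqref{eq:six} shows.

Our results have two limitations. They hold at fixed generic $v_a$, and say
nothing about terms supported where three corners of the polygon are collinear
or where some $\hat v_S$ vanishes. They are also confined to tree level. Closing
a loop produces parallel strips, whose overlap is unbounded, so the argument of
section \ref{ssec:large} would have to be combined with a regulator such as
that of \cite{EFFMM}. We have not done this.

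White cells with only external sides have a description in terms of knots
\cite{Guevara}. The weights with internal sides are further cyclically
symmetric integers attached to marked polygons, and it would be interesting to
know whether that description extends to them.

\appendix

\section{Identities for the rational kernels}
\label{app}

The results in this appendix are due to \cite{Mansfield,EM}. We include short
proofs to fix signs and normalisations. Since $D_Su_a=[S,K_a]$, any kernel obeys
\begin{equation}
D_S\,G[f_1,\dots,f_m]=(-iEG)[f_1,\dots,f_m]
+\sum_a\frac{\hat v_S}{\hat v_a}\,G[\dots,D_af_a,\dots].
\label{eq:leibniz}
\end{equation}
The first form of $E$ in \eqref{eq:E} gives
\begin{equation}
-iE\,\Upsilon=\sum_k[L_k,R_k]\,\Upsilon_{L_k}\Upsilon_{R_k}.
\label{eq:homol}
\end{equation}
Writing $\dot B_K=D_KB_K/\hat v_K$, we deduce that
\begin{equation}
D_S\phi_S-\sum_{S=L|R}[L,R]\,\phi_L\phi_R=\hat v_S\,(\Upsilon'\dot B)_S .
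\label{eq:free}
\end{equation}

\paragraph{The inverse.}
Merging blocks $k$ and $k+1$ multiplies $\Gamma$ by
$-i\ell_k(\hat v_k+\hat v_{k+1})/\hat v_k\hat v_{k+1}$. Suppose that $\phi$
solves the self-dual equation, so that the left side of \eqref{eq:free}
vanishes. By \eqref{eq:leibniz}, $D_S$ applied to \eqref{eq:Gam} has the kernel
\[
-i\,\Gamma\Big(E+\hat v_S\sum_k(\eta_{k+1}-\eta_k)\,\ell_k\Big),
\]
which is zero by \eqref{eq:E}. So $\Gamma\circ\Upsilon$ takes free fields to
free fields. Its kernels with $m\ge2$ are rational functions annihilated by
$E$, and hence vanish.

\paragraph{The canonical property.}
On the left of \eqref{eq:canon}, collect the terms belonging to one cyclic
division into $m$ blocks, with $X$ and $Y$ on given blocks. The terms with
$m=2$ give the right-hand side. For $m\ge3$, let $I$ be the set of corners
passed in going from $X$ to $Y$, and $J$ the set of the others. The interval
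$S$ runs from a corner in $I$ to a corner in $J$, so the kernel is
\[
-\prod_{k\ \mathrm{cyclic}}\frac i{y_k}\;
\sum_{j\in I}\sum_{j'\in J}(\hat\xi_{j'}-\hat\xi_j)\,y_jy_{j'} .
\]
By \eqref{eq:gale}, $\sum_Jy=-\sum_Iy$ and
$\sum_J\hat\xi y=-\sum_I\hat\xi y$. The double sum therefore vanishes, proving
\eqref{eq:canon}. Taking $X=\bar B$ and $Y=\dot B$, and using \eqref{eq:free},
gives the kinetic term of \eqref{eq:LMHV}.

\paragraph{The vertices.}
Substituting \eqref{eq:Ups} into $\cL_2$ gives $m$-point kernels that depend
only on the $\hat v_a$ and $z_a$, subject to
$\sum\hat v_a=\sum\hat v_az_a=0$. For $m=3$ these constraints give
$y_1/\hat v_3=y_2/\hat v_1=y_3/\hat v_2$, so \eqref{eq:V3} equals \eqref{eq:M}.

For $m\ge4$ we are free to choose the $\bar v_a$ with
$\sum\bar v_a=\sum\bar v_az_a=0$, which makes the configuration on shell. By
\eqref{eq:homol}, $\Upsilon$ is the self-dual Berends-Giele current. The kernel
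is therefore the MHV amplitude at generic momenta, which by the Parke-Taylor
formula \cite{PT,BG} is a constant times \eqref{eq:M}. Consider its pole
$i/y_k$ between two legs that are not both negative. The coefficient of this
pole is the kernel with those legs merged. By induction from $m=3$, the
constant is $1$.

\end{document}
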